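\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\qq}{\langle q^2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}

\title[Levi-Civita connections at roots of unity]{Levi-Civita connections on the irreducible quantum flag manifolds at roots of unity}
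\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Levi-Civita theorem for the Heckenberger--Kolb calculi to complex values of $q$, roots of unity included, and study uniqueness among all bimodule connections. On every irreducible quantum flag manifold, each covariant metric has a unique covariant Levi-Civita connection. The quantum symmetric metric has no other Levi-Civita connection unless $q$ is a root of unity of order divisible by four, and each such order is exceptional for some flag manifold. In types $A$, $D$ and $E$ we determine exactly the values of $q$ and the covariant metrics for which uniqueness fails.
\end{abstract}

\maketitle

\section{Introduction}

In noncommutative geometry, neither the existence nor the uniqueness of a torsionless metric connection can be taken for granted. Both questions have been studied for spectral triples, for example in \cite{MR}, and for differential calculi on algebras. This article uses the second setting, with the notions of metric and bimodule connection of Beggs and Majid \cite{BM}.

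The irreducible quantum flag manifolds, with the calculi of Heckenberger and Kolb \cite{HK,HKdR}, are a basic family of examples. A Levi-Civita connection was found by Majid for the quantum sphere \cite{Maj} and by Matassa for the quantum projective spaces \cite{Mat}. Bhowmick, Ghosh, Krutov and \'O Buachalla then proved that, for real $q\neq0,\pm1$, every real covariant metric on any of these spaces has a unique \emph{covariant} Levi-Civita connection \cite[Theorem 6.14]{BGKO}. Subsequent work has treated the compatibility of this connection with the $*$-structure \cite{BGG}, its generalised flip \cite{CDOR} and its Ricci tensor \cite{MatE}. Tanisaki has given a new construction of the calculi \cite{Tan}. In all of this work $q$ is not a root of unity.

Here we allow any $q\in\C^\times$ with $q_i^2\neq1$ for all $i$, and we ask for uniqueness among \emph{all} bimodule connections. At a root of unity the algebra has a large centre, and there are many non-covariant bimodule maps. The effect of such a centre on connections was examined for the quantum plane in \cite{DHLS}. For flag manifolds it means that covariant Schur-type arguments no longer settle the question.

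Up to scale, a covariant metric depends on one parameter $\lambda\in\C^\times$, and it is quantum symmetric when $\lambda=1$. We show that it always has a unique covariant Levi-Civita connection. There is no other Levi-Civita connection if $q$ is not a root of unity, or if $-\lambda$ is not a power of $q^2$. If the order of $q$ is not divisible by four, then every quantum symmetric metric, covariant or not, has at most one. These results hold in all types (Theorem \ref{thm:all}).

In types $A$, $D$ and $E$ we find all pairs $(q,\lambda)$ for which uniqueness fails (Theorem \ref{thm:ADE}). For the quantum symmetric metric, it fails precisely when $q$ has order $4k$ with $k$ as follows.
\begin{center}
\begin{tabular}{l|l}
$\CP^1$ & $k=1$\\
$\CP^n$, $n\geq2$ & $k\leq n+1$\\
quadrics of even dimension $\geq4$, including $\mathrm{Gr}(2,4)$ & every $k$\\
the other Grassmannians $\mathrm{Gr}(m,n)$ & $k\leq n-1$\\
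the spinor varieties of $SO(2n)$, $n\geq5$ & $k\leq 2n-3$\\
the Cayley plane & $k\leq11$\\
the Freudenthal variety & $k\leq17$
\end{tabular}
\end{center}
In types $B$ and $C$ we obtain sufficient conditions in both directions, but not a complete list.

The strategy is to trivialise all homogeneous bundles at once, by sections which commute with the algebra up to powers of $q$. They are built from the normal matrix coefficients familiar from \cite{LS,Jos}. In these frames, the lowest order term of the difference of two Levi-Civita connections solves a finite linear system, which can be analysed through the root system. Conversely, suitable solutions give new connections, because the calculus becomes inner after one element is inverted. For this step we use the description of bimodule connections on inner calculi from \cite[Chapter 8]{BM}.

\subsection*{Summary of the Paper}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:calc} sets up the calculi for general $q$ and treats covariant metrics and connections. In Section \ref{sec:frames} we construct the frames and study central sections. The linear system is derived and analysed in Section \ref{sec:lin}. Section \ref{sec:LC} constructs non-covariant Levi-Civita connections and proves the main theorems. Two technical lemmas are proved in the appendix.

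\section{Preliminaries}\label{sec:prelim}

\subsection{Metrics and connections}
Let $(\Omega^\bullet,\wedge,d)$ be a differential calculus over an algebra $B$. A \emph{metric} is an element $g\in\Omega^1\otimes_B\Omega^1$ which is inverse to some $B$-bilinear pairing $\Omega^1\otimes_B\Omega^1\to B$. Every metric is central \cite[Lemma 1.16]{BM}. It is \emph{quantum symmetric} if $\wedge g=0$.

A left connection $\nabla$ on $\Omega^1$ is a \emph{bimodule connection} if $\nabla(\omega b)=(\nabla\omega)b+\sigma(\omega\otimes db)$ for a bimodule map $\sigma$. It is a \emph{Levi-Civita connection} for $g$ if moreover
\[
\wedge\circ\nabla=d,\qquad \nabla g:=\bigl(\nabla\otimes\id+\sigma_{12}(\id\otimes\nabla)\bigr)g=0 .
\]
Neither covariance nor reality is part of this definition.

\subsection{Drinfeld--Jimbo quantum groups}
Let $\mathfrak g$ be a complex simple Lie algebra, with weight lattice $P$, dominant weights $P^+$, root lattice $Q$, highest root $\theta$, Weyl vector $\rho$ and Coxeter number $h$. Short roots have squared length $2$. Fix a simple root $\alpha_s$ with coefficient one in $\theta$; it is long. Let $L$ be the Levi subgroup obtained by omitting $\alpha_s$, and let $w_0$, $w_L$ be the longest elements of the Weyl groups of $G$ and $L$.

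The \emph{degree} of an element of $Q$ is its coefficient of $\alpha_s$. Let $\Sigma$ be the set of roots of degree one. For the root order $\prec$, it has least element $\alpha_s$ and greatest element $\theta$, and it contains roots of all heights $1,\dots,h-1$. Inner products of its elements are non-negative, and $(\alpha_s,\theta)\neq0$ exactly for the projective spaces.

\emph{Throughout, $q\in\C^\times$, and $q_i:=q^{(\alpha_i,\alpha_i)/2}$ satisfies $q_i^2\neq1$ for all $i$.} We fix a logarithm of $q$, and write $\qq$ for the group generated by $q^2$. If $q$ is a root of unity, $\ell$ denotes its order.

Let $U$ be Lusztig's divided power algebra \cite{Lus}, specialised at $q$, with
\[
\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i .
\]
The Hopf subalgebra $U_L$ is generated by the Cartan part and the $E_i^{(n)},F_i^{(n)}$ with $i\neq s$. All modules are finite-dimensional with weights in $P$. We use two standard facts.
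\begin{enumerate}
\item[(L1)] $U$-modules have a braiding $c=\mathrm{flip}\circ q^{(\wt,\wt)}\circ R$. Here $R$ is an ordered product, over the positive roots $\alpha$, of series $\sum_n c_{\alpha,n}F_\alpha^n\otimes E_\alpha^{(n)}$ with $c_{\alpha,0}=1$ and $c_{\alpha,1}\ne0$. The part of $R$ not involving $E_s$ and $F_s$ gives a braiding $c^L$ of $U_L$-modules (\cite[Chapter 32]{Lus}, \cite[Chapter 8]{Jan}).
\item[(L2)] Let $M^-$, $M^+$ be Weyl modules with lowest weight vector $m^-$ of weight $-\zeta$ and highest weight vector $m^+$ of weight $\zeta'$. Then $m^-\otimes m^+$ generates $M^-\otimes M^+$. A vector of weight $\zeta'-\zeta$ in a module is the image of $m^-\otimes m^+$ under a module map as soon as it is killed by all $E_i^{(n)}$ with $n>(\zeta,\alpha_i^\vee)$ and all $F_i^{(n)}$ with $n>(\zeta',\alpha_i^\vee)$ (\cite[\S23.3, \S31.2]{Lus}). We apply this to $U_L$.
\end{enumerate}

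\subsection{Homogeneous bundles}
Let $\cO_q(G)\subseteq U^*$ be the span of the matrix coefficients of $U$-modules. For a $U_L$-module $W$, the space of \emph{sections} is
\[
\Gamma(W)=\{f\in\cO_q(G)\otimes W: f(xu)=xf(u)\text{ for }x\in U_L,\ u\in U\}.
\]
Sections are multiplied by $(ff')(u)=f(u_{(1)})\otimes f'(u_{(2)})$, and $B=\cO_q(G/L):=\Gamma(\C)$ is the irreducible quantum flag manifold. A section is \emph{central} if it commutes with $B$.

The algebra $U$ acts on sections by right translation. The weight of a section, and the word \emph{covariant}, refer to this action. The invariant sections are the constants $u\mapsto\epsilon(u)w$ with $w\in W^{U_L}$. These conventions are the mirror image of those of \cite{BGKO}. One passes between them by an anti-automorphism of $U$ which preserves the coproduct.

Every section has the form $f_{p,m}(u)=p(um)$, where $m$ lies in a $U$-module $M$ and $p:M\to W$ is $U_L$-linear. Suppose that such a $p$ has a $U_L$-linear splitting $\iota$, and let $m_i$, $m^i$ be dual bases of $M$. Then each $F\in\Gamma(W\otimes W')$ satisfies
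\begin{equation}\label{eq:split}
F=\sum_i f_{p,m_i}F_i,\qquad F_i(u)=\bigl(m^iS(u_{(1)})\iota\otimes\id\bigr)F(u_{(2)}),\quad F_i\in\Gamma(W').
\end{equation}
This formula inverts the multiplication map $\Gamma(W)\otimes_B\Gamma(W')\to\Gamma(W\otimes W')$, and we identify the two sides.

For such $W$, the left $B$-linear maps $\Phi:\Gamma(W)\to\Gamma(W')$ therefore correspond to the sections $Z$ of $W^\vee\otimes W'=\Hom(W,W')$, by $\Phi(f)=\ev(fZ)$. Here $\ev:W\otimes W^\vee\to\C$ is the invariant pairing. The map $\Phi$ is a bimodule map if and only if $Z$ is central.

Let $U_{\leq n}$ be the span of the products $u^-u^+$, where $u^-\in U^{\leq0}$ and $u^+\in U^{\geq0}$ have degrees $-i$ and $j$ with $i+j\leq n$. This is an algebra filtration with $U_{\leq0}=U_L$. The \emph{order} $\ord f$ of a section is the least $n$ with $f(U_{\leq n})\neq0$. It is the order of vanishing at the base point, and it is positive exactly when $f(1)=0$. By Lemma \ref{lem:lead},
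\[
\ord(ff')=\ord f+\ord f' ,
\]
so a product of non-zero sections is non-zero. The order of a section is the least order of its weight components. A bimodule map $\Phi$ as above raises orders by at least $\ord Z$. So do $\id\otimes\Phi$ and, by \eqref{eq:split}, $\Phi\otimes\id$.

\section{The Heckenberger--Kolb calculi for general $q$}\label{sec:calc}

\subsection{One-forms and the covariant connection}
With $\ad(x)X=x_{(1)}XS(x_{(2)})$, put
\[
\cT^+=\ad(U_L)(K_sF_s),\qquad \cT^-=\ad(U_L)E_s,\qquad \cT=\cT^+\oplus\cT^- .
\]
By the Serre relations, $\cT^\pm$ is a quotient of the Weyl module with weights $\mp\Sigma$. This Weyl module has one-dimensional weight spaces, and $E_i$, $F_i$ join adjacent ones with coefficient $1$ or, in types $B$ and $C$, $q+q^{-1}$. These numbers are non-zero, so the module is simple, even over the algebra generated by the $E_i,F_i$ with $i\ne s$.

Let $V^\pm$ be the dual of $\cT^\pm$, with action $(xw)(X)=w(\ad(S^{-1}x)X)$, and let $V=V^+\oplus V^-$. Choose vectors $e_x\in V^+$ and $\bar e_x\in V^-$ of weights $x$ and $-x$, for $x\in\Sigma$. For dual bases $X_i$ of $\cT$ and $w^i$ of $V$, define
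\[
\nabla:\Gamma(W)\to\Gamma(V\otimes W),\qquad (\nabla f)(u)=\sum_i w^i\otimes f(X_iu).
\]
The right side is a section because $Xx=x_{(2)}\ad(S^{-1}x_{(1)})(X)$. We put $\Omega^1=\Gamma(V)$, and write $d$ for $\nabla$ on $B$.

\begin{prop}\label{prop:nabla}
Let $\sigma_W:W\otimes V\to V\otimes W$ equal $c^L_{W,V^+}$ on $W\otimes V^+$ and $(c^L_{V^-,W})^{-1}$ on $W\otimes V^-$. Then
\[
\nabla(ff')=(\nabla f)f'+(\sigma_W\otimes\id)(f\,\nabla f')\qquad\text{for }f\in\Gamma(W).
\]
Moreover, $(\Omega^1,d)$ is a covariant first-order calculus, and $\Gamma(V^{\otimes n})=(\Omega^1)^{\otimes_Bn}$.
\end{prop}
\begin{proof}
For $X=K_sF_s$ or $X=E_s$ we have
\[
\Delta(\ad(x)X)=\ad(x)X\otimes1+x_{(1)}K_sS(x_{(3)})\otimes\ad(x_{(2)})X .
\]
This gives the Leibniz rule for some $U_L$-linear map $W\otimes V\to V\otimes W=\Hom(\cT,W)$. Such a map is determined by its evaluation at the two generators $X$ of $\cT$. There it sends $v\otimes w$ to $w(X)K_sv$, and so does $\sigma_W$.

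Let $M$ be the tensor product of the Weyl module of highest weight $\varpi_s$ with its dual. Let $p_0:M\to\C$ be the projection to the product of the highest weight line and its dual. Then $df_{p_0,m}=f_{p,m}$, where $p(m)(X)=p_0(Xm)$. The weight spaces of $M$ obtained by moving one step in degree in one of the two factors form a $U_L$-module with two simple summands. The map $p$ sends it isomorphically onto $V$. Thus $p$ splits, and \eqref{eq:split} gives both $\Omega^1=(dB)B$ and the last claim.
\end{proof}

We write $\sigma$ for $\sigma_V$. By (L1), for a weight vector $v\in W$,
\begin{equation}\label{eq:tri}
\begin{aligned}
\sigma_W(v\otimes e_y)&\in q^{(\wt v,y)}e_y\otimes v+\textstyle\sum_{y'\succ y}e_{y'}\otimes W,\\
\sigma_W(v\otimes\bar e_y)&\in q^{(\wt v,y)}\bar e_y\otimes v+\textstyle\sum_{y'\succ y}\bar e_{y'}\otimes W .
\end{aligned}
\end{equation}

\subsection{Two-forms}
Suppose for a moment that $q$ is an indeterminate. The module $V^+\otimes V^+$ is multiplicity free. The highest weights of its exterior part are the $2\theta-\alpha_i$ with $i\neq s$ and $(\theta,\alpha_i)\ne0$ \cite{Kos}. Those of its symmetric part are $2\theta$ and $\theta+\theta'$, where $\theta'$ is the highest root in $\Sigma$ orthogonal to $\theta$ \cite{Sch}. The second one is absent for projective spaces. The Casimir formula for the braiding shows that $\sigma$ acts on these components by
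\[
-1,\qquad q_s^2,\qquad \kappa=q^{-a},\quad\text{where }a=(\rho,\theta-\theta').
\]
The integer $a$ is even in every case. On $V^-\otimes V^-$ the eigenvalues are inverted, and $\sigma^2=\id$ on the mixed part. The relations of the Heckenberger--Kolb calculus in degree two are given by the image of $\id+\sigma$ \cite{HKdR,CDOR}.

Now return to our $q$. To \emph{specialise} a subspace, we intersect it with the lattice over the local ring at $q$ and reduce. This preserves dimension. Let $\sS\subseteq V\otimes V$ be the specialisation of the image of $\id+\sigma$, and put $\sS^+=\sS\cap(V^+\otimes V^+)$. Let $\sD\subseteq\sS^+$ be the specialisation of the $\kappa$-component. Then $\sS$ is $\sigma$-stable and contains the image of $\id+\sigma$. Its mixed part is $\{Y+\sigma Y:Y\in V^+\otimes V^-\}$. Moreover,
\begin{equation}\label{eq:quad}
(\sigma-q_s^2)\sS^+\subseteq\sD,\qquad \sigma|_{\sD}=\kappa .
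\end{equation}

We set $\Omega^2=(\Omega^1\otimes_B\Omega^1)/\Gamma(\sS)$ and $d=\wedge\circ\nabla$ on $\Omega^1$. Both Leibniz rules hold because $\wedge\sigma=-\wedge$. If a functional $r$ annihilates $\sS$, then $\sum r(w^i\otimes w^j)X_jX_i$ lies in the augmentation ideal of $U_L$. Indeed, for indeterminate $q$ these are the quadratic relations of the tangent space (see \cite{HKdR,Tan}), and they persist under specialisation. Hence $d^2=0$.

Thus $(\Omega^1,\Omega^2,d)$ is the specialisation of the Heckenberger--Kolb calculus. When $q$ is not a root of unity, it is the usual one. Forms of higher degree will not be needed.

\subsection{Covariant metrics}
The $U_L$-invariants of $V\otimes V$ form a two-dimensional space, with one line in each mixed summand. Invariance under the $E_i$ shows that the covariant metrics are the constants
\begin{equation}\label{eq:g}
g=\sum_{x\in\Sigma}c_x\bigl(e_x\otimes\bar e_x+\lambda q^{(2\rho,x)}\,\bar e_x\otimes e_x\bigr),\qquad\lambda\in\C^\times,
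\end{equation}
where the non-zero numbers $c_x$ are fixed up to a common factor. We call $\lambda$ the \emph{asymmetry} of $g$. The metric is quantum symmetric if and only if $\sigma$ sends the first half of \eqref{eq:g} to the second. Comparing coefficients of $\bar e_{\alpha_s}\otimes e_{\alpha_s}$ by \eqref{eq:tri}, we see that this means $\lambda=1$.

\begin{prop}\label{prop:cov}
The connection $\nabla$ is the only covariant connection on $\Omega^1$. It is a Levi-Civita connection for every covariant metric.
\end{prop}
\begin{proof}
It is a torsionless bimodule connection by construction. The induced connection on $\Omega^1\otimes_B\Omega^1$ is again $\nabla$, and $\nabla$ kills constants. As in \cite{DKOS,BGKO}, two covariant connections differ by an invariant element of $\Hom(V,V\otimes V)$. All weights of this module have odd degree, so the difference is zero.
\end{proof}

\section{Construction of frames and central sections}\label{sec:frames}

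\subsection{The frames}
For $\xi\in P$, let $\delta(\xi)$ be the degree of $\xi-w_0\xi$.

\begin{prop}\label{prop:frames}
Let $w$ be a vector of weight $\nu$ in a $U_L$-module $W$. For every sufficiently dominant $\xi\in w_L\nu+2P$ there is a section $\Theta_\xi(w)\in\Gamma(W)$, linear in $w$ and natural in $W$, with the following properties.
\begin{enumerate}
\item $\Theta_\xi(w)\Theta_{\xi'}(w')=\Theta_{\xi+\xi'}(w\otimes w')$.
\item $\Theta_\xi(w)$ has weight $w_0w_L\nu$, and $\Theta_\xi(w)\,b=q^{(w_0\xi,\wt b)}\,b\,\Theta_\xi(w)$ for weight vectors $b\in B$.
\item $\ord\Theta_\xi(w)=\delta(\xi)$ if $w\neq0$.
\end{enumerate}
\end{prop}
\begin{proof}
For $\zeta\in P^+$, let $M_\zeta$ be the Weyl module of highest weight $\zeta$, and $M'_\zeta$ the Weyl module of lowest weight $-\zeta$. As $U_L$-modules they split into levels according to degree. Let $W_\zeta$ be the top level of $M_\zeta$ and $W'_\zeta$ the bottom level of $M'_\zeta$. These are Weyl modules for $U_L$. Let $p$, $p'$ be the projections onto them.

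Let $m$ be the lowest weight vector of $M_\zeta$, and $m'$ the highest weight vector of $M'_\zeta$. Put $f_\zeta=f_{p,m}$ and $f'_\zeta=f_{p',m'}$. For every section $F$ which is a weight vector,
\begin{equation}\label{eq:normal}
c^L(f_\zeta F)=q^{(w_0\zeta,\wt F)}Ff_\zeta,\qquad c^L(Ff'_\zeta)=q^{-(w_0\zeta,\wt F)}f'_\zeta F .
\end{equation}
To see the first relation, write $F=f_{p_1,m_1}$ and use that $c$ is $U$-linear. We have $c(m\otimes m_1)=q^{(\wt m,\wt m_1)}m_1\otimes m$ because $m$ is lowest. We have $(p_1\otimes p)c=c^L(p\otimes p_1)$ because $p$ kills every term of $R$ involving $F_s$. The second relation is proved in the same way.

Write $\xi=\zeta+\zeta'$ and $w_L\nu=\zeta-\zeta'$. Let $n_\zeta$ be the lowest weight vector of $W_\zeta$, and $n'_{\zeta'}$ the highest weight vector of $W'_{\zeta'}$. By (L2), for sufficiently dominant $\xi$ there is a unique $U_L$-linear map $\psi_w:W_\zeta\otimes W'_{\zeta'}\to W$ sending $n_\zeta\otimes n'_{\zeta'}$ to $w$. Define
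\[
\Theta_\xi(w)=\psi_w(f_\zeta f'_{\zeta'}).
\]
Linearity and naturality follow from uniqueness, and (2) follows from \eqref{eq:normal}.

For (1), normalise all extremal vectors as the usual divided power monomials applied to the generators. The Cartan maps, such as $M_{\zeta+\zeta_1}\to M_\zeta\otimes M_{\zeta_1}$, then send extremal vectors to tensor products of extremal vectors. So $f_\zeta f_{\zeta_1}$ is the image of $f_{\zeta+\zeta_1}$ under a $U_L$-linear map with $n_{\zeta+\zeta_1}\mapsto n_\zeta\otimes n_{\zeta_1}$. The same holds for $f'$. Next, \eqref{eq:normal} gives $f'_{\zeta'}f_{\zeta_1}=q^{(\zeta_1,\zeta')}c^L(f_{\zeta_1}f'_{\zeta'})$, and $q^{(\zeta_1,\zeta')}c^L$ sends $n_{\zeta_1}\otimes n'_{\zeta'}$ to $n'_{\zeta'}\otimes n_{\zeta_1}$. Hence the product in (1) is the image of $f_{\zeta+\zeta_1}f'_{\zeta'+\zeta_1'}$ under a map sending the generator to $w\otimes w'$. This proves (1).

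For (3), note that $p\otimes p'$ vanishes on $u^-u^+(m\otimes m')$ unless $u^+$ has degree at least $\delta(\zeta)$ and $u^-$ has degree at most $-\delta(\zeta')$. So the order is at least $\delta(\xi)$. Conversely, by (L2), $U_L(m\otimes m')$ is the product of the bottom level of $M_\zeta$ and the top level $N'$ of $M'_{\zeta'}$. Since $N'$ is stable under $U^{\geq0}$, applying elements of $U^{\geq0}$ of degree $\delta(\zeta)$ gives all of $W_\zeta\otimes N'$. Applying elements of $U^{\leq0}$ of degree $-\delta(\zeta')$, followed by $p\otimes p'$, then gives all of $W_\zeta\otimes W'_{\zeta'}$. Thus $w$ is a value of $\Theta_\xi(w)$ on $U_{\leq\delta(\xi)}$.
\end{proof}

We omit the index $\xi$ when its value does not matter. For $\xi\in2P^+$, put $t_\xi=\Theta_\xi(1)\in B$. These elements have weight zero and commute with every $\Theta(w)$.

Let $w_i$ be a weight basis of $W$, and let $w^i$ be the dual basis of $W^\vee$. The tensor $\sum w^i\otimes w_i$ is invariant. So for $F\in\Gamma(W)$ and sufficiently dominant $\xi\in2P^+$, naturality and (1) give
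\begin{equation}\label{eq:expand}
Ft_\xi=\sum_ib_i\,\Theta_{\xi_i}(w_i),\qquad b_i=\ev\bigl(F\,\Theta_{\xi-\xi_i}(w^i)\bigr)\in B .
\end{equation}
Here $\xi_i$ is chosen to depend only on $\wt w_i$. In particular, a bimodule map which kills every $\Theta(w)$ is zero.

\subsection{The calculus is inner after localisation}
Put $t=t_{2\varpi_s}$. Suppose that all weights of $W$ have degree $n$. Since $W_{\varpi_s}$ is one-dimensional, \eqref{eq:normal} gives
\begin{equation}\label{eq:t}
tF=q_s^{-2n}q^{2(w_0\varpi_s,\wt F)}Ft\qquad\text{for weight vectors }F\in\Gamma(W).
\end{equation}
We may therefore invert $t$ on sections of tensor powers of $V$. If $q$ is a root of unity, then $t^\ell$ commutes with all such sections. Write $\nabla^\pm$ and $d^\pm$ for the components along $V^\pm$, and set
\[
\vartheta=\frac{t^{-1}d^+t}{q_s^2-1}+\frac{t^{-1}d^-t}{q_s^{-2}-1}.
\]

\begin{lem}\label{lem:inner}
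For $F\in\Gamma(W)$, with $W$ a tensor power of $V$, we have $\nabla F=\vartheta F-\sigma_W(F\vartheta)$.
\end{lem}
\begin{proof}
Apply $\nabla^\pm$ to \eqref{eq:t}. Then use \eqref{eq:t} again for $\nabla^\pm F$, which has the same weight as $F$ and takes values of degree $n\pm1$. The result is
\[
(q_s^{\pm2}-1)\,t\,\nabla^\pm F=(d^\pm t)F-\sigma_W(tFt^{-1}d^\pm t).\qedhere
\]
\end{proof}

\subsection{Central sections}

\begin{lem}\label{lem:value}
If $Z\in\Gamma(W)$ is central, then each weight component of $Z(1)$ is fixed by all $K_i$, and is killed by $E_i$ and $F_i$ for $i\neq s$.
\end{lem}
\begin{proof}
Apply $\nabla$ to $Zb=bZ$ and evaluate at $1$. This gives $\sigma_W(v\otimes w)=w\otimes v$ for all $w\in V$ and all weight components $v$ of $Z(1)$. The leading terms in \eqref{eq:tri} show that $q^{(\wt v,y)}=1$ for $y\in\Sigma$, and $\Sigma$ generates $Q$. The next terms show that $E_iw\otimes F_iv=0$ for $w\in V^+$, and $F_iw\otimes E_iv=0$ for $w\in V^-$. Finally, $E_i$ and $F_i$ do not act by zero on $V^\pm$.
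\end{proof}

\begin{lem}\label{lem:coeff}
Let $Z\neq0$ be a central section which is a weight vector, and expand it as in \eqref{eq:expand}. Then $\ord b_i\geq\ord Z+\delta(\xi-\xi_i)$, with equality for some $i$. If $b_i\neq0$ and $\mu=\wt w_i$, there is a character $\chi:P\to\{\pm1\}$, depending only on $Z$ and $\mu$, such that
\[
\Theta(v)\,b_i=\chi(\wt v)\,b_i\,\Theta(v)\quad\text{for all $v$},\qquad \chi(\nu)q^{(\mu,\nu)}\in\qq\quad\text{for all $\nu\in Q$}.
\]
\end{lem}
\begin{proof}
The first claim follows from the two formulas in \eqref{eq:expand} and Proposition \ref{prop:frames}(3). The element $b_i$ has weight $\eta=\wt Z-w_0w_L\mu$. Since $Z$ is central,
\begin{equation}\label{eq:bi}
b_ib=q^{(w_0(\xi-\xi_i),\wt b)}\,bb_i\qquad\text{for weight vectors }b\in B.
\end{equation}
In particular $b_i$ commutes with every $t_{\xi'}$. By Proposition \ref{prop:frames}(2), this means that $q^{(2P,\eta)}=1$. So $\chi(\nu)=q^{(w_0w_L\nu,\eta)}$ is a sign character, and it gives the stated commutation rule.

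Now compare \eqref{eq:bi} with Lemma \ref{lem:lead}(2), using $\xi-\xi_i\in w_L\mu+2P$. We obtain $q^{(w_0w_L\mu+\eta,\wt b)}\in\qq$ for all $b\ne0$. The weights of $B$ generate $Q$, because the vectors $(db)(1)$ span $V$. The last claim follows.
\end{proof}

\begin{cor}\label{cor:generic}
If $q$ is not a root of unity, then every central section is constant.
\end{cor}
\begin{proof}
By Lemma \ref{lem:value}, the value at $1$ is invariant, so we may subtract the corresponding constant. It then suffices to show that a non-zero central weight vector $Z$ has order zero.

Choose $i$ giving equality in Lemma \ref{lem:coeff}. Put $b=b_i^2$ and $b'=t_{2(\xi-\xi_i)}$, so that $\ord b=\ord b'+2\ord Z$. The relation $q^{(2P,\eta)}=1$ shows that $b_i$ has weight zero. Hence $b$ and $b'$ commute with every $\Theta(v)$, and by \eqref{eq:bi} they obey the same commutation rule with $B$. By \eqref{eq:expand}, $bFb'=b'Fb$ for all sections $F$.

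Lemma \ref{lem:inner} and induction now give $(\nabla^nb)Fb'=(\nabla^nb')Fb$ for all $n$ and all sections $F$ of tensor powers of $V$. As $U$ is generated by $U_L$ and $\cT$, we have $(\nabla^nb)(1)\neq0$ for some $n$. Taking $F=1$, we get $\ord b'\geq\ord b$.
\end{proof}

At a root of unity there are many central sections. The next construction uses elements coming from Lusztig's quantum Frobenius map \cite[Chapter 35]{Lus}, and we verify directly the properties we need.

\begin{lem}\label{lem:central}
Let $q$ be a root of unity, and let $N$ be the order of $q_s^2$. Let $\eta$ lie in the lattice $Q_l$ spanned by the long roots, and let $w$ be a vector of weight $\mu\in N\eta+2P$. Then there are $\xi$ and $0\neq b\in B$ such that $b\,\Theta_\xi(w)$ is central and
\[
\Theta(v)\,b=\chi(\wt v)\,b\,\Theta(v)\quad\text{for all $v$},\qquad\text{where }\chi(\nu)=q^{N(\eta,\nu)}.
\]
\end{lem}
\begin{proof}
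Note that $q^{2N(Q_l,P)}=1$ and $q^{2N(\varpi_s,Q)}=1$. In the simple module of highest weight $N\varpi_s$, the element $F_s$ kills the highest weight vector, because $[N]_{q_s}=0$. So the level below the top vanishes, and $N\varpi_s-\alpha$ is not a weight for any root $\alpha$. By Weyl group symmetry, every $F_\alpha$ kills each extremal vector $m$, of weight $N\varpi$ say.

By (L1), the proof of \eqref{eq:normal} now applies to $f_{p,m}$, where $p$ is the projection to the top level. Hence $b=f_{p,m}f'_{N\varpi_s}$ is a non-zero element of $B$, of weight $N(\varpi-w_0\varpi_s)$, and it satisfies
\[
bb'=q^{(\wt b,\wt b')}b'b\qquad\text{for weight vectors }b'\in B.
\]
The differences $\varpi-w_0\varpi_s$ generate $Q_l$. Multiplying such elements, we find $b\neq0$ with the same commutation rule and with weight in $Nw_0w_L\eta+2NQ_l$. Choose $\xi\in Nw_L\eta+2\ell P$ sufficiently dominant. Both claims follow from Proposition \ref{prop:frames}(2).
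\end{proof}

\section{The linearised equation}\label{sec:lin}

\subsection{Reduction to a finite linear system}
Fix a covariant metric $g$ of asymmetry $\lambda$. For a sign character $\chi$, let $\chi_3$ denote its action on the third factor of $V^{\otimes3}$. Define
\begin{equation}\label{eq:L}
\begin{aligned}
\cL_\chi(T)(w)&=\chi_3T_{12}\sigma_{23}(g\otimes w)+\sigma_{12}T_{23}(g\otimes w)&&\text{for }T\in\Hom(V\otimes V,\sS),\\
\cL_\chi(T)&=\chi_3(T\otimes\id)g+\sigma_{12}(\id\otimes T)g&&\text{for }T\in\Hom(V,\sS).
\end{aligned}
\end{equation}
For a bimodule map $\Phi$ from $\Omega^1\otimes_B\Omega^1$ or $\Omega^1$ to $\Gamma(\sS)$, let $\cL(\Phi)$ be the same expression without $\chi_3$. In what follows, $w$ is to be omitted in the second case.

Suppose that the section $Z$ of $\Phi$ is a weight vector, with expansion $Zt_\xi=\sum b_i\Theta(T_i)$ and characters $\chi_i$. Then, for suitable indices,
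\begin{equation}\label{eq:LPhi}
\cL(\Phi)(\Theta(w))\,t_{\xi'}=\sum_i\chi_i(\wt w)\,b_i\,\Theta\bigl(\cL_{\chi_i}(T_i)(w)\bigr).
\end{equation}
Indeed, a multiple $gt_{\xi''}$ of $g$ is a sum of products of frames, and $\Phi(\Theta(v))t_\xi=\sum\chi_i(\wt v)b_i\Theta(T_iv)$. Now move $b_i$ to the left. In the second term of \eqref{eq:L} it passes all the frames. In the first term it passes all but the last one, and this accounts for $\chi_3$.

\begin{prop}\label{prop:reduce}
Let $\tilde g$ be a metric with $\tilde g(1)=g$, and suppose that $\tilde g$ has two different Levi-Civita connections. Then $q$ is a root of unity. Moreover, there are $\gamma\in\Sigma\cup\{0\}$, a character $\chi:P\to\{\pm1\}$ and a non-zero weight vector $\beta\in(V\otimes\sS)\cap(\sS\otimes V)$ such that
\begin{gather}
\chi(\nu)q^{(\wt\beta+\gamma,\nu)}\in\qq\qquad\text{for all }\nu\in Q,\label{eq:parity}\\
\sigma_{12}\beta+C\beta=0.\label{eq:beta}
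\end{gather}
Here $C(e_x\otimes Y)=n_xY\otimes e_x$ and $C(\bar e_x\otimes Y)=n_x^{-1}Y\otimes\bar e_x$, with $n_x=\lambda\chi(x)q^{(2\rho+\gamma,x)}$.
\end{prop}
\begin{proof}
Let $(\nabla',\sigma')$ and $(\nabla'',\sigma'')$ be the two connections. The map $A=\nabla'-\nabla''$ is left linear, and it takes values in $\Gamma(\sS)$ because both connections are torsionless. We have
\[
(\sigma'-\sigma'')(\omega\otimes db)=A(\omega b)-A(\omega)b,
\]
so $\sigma'-\sigma''$ also takes values in $\Gamma(\sS)$. Evaluation at $1$ is multiplicative, so the right side vanishes at $1$. Thus $\sigma'-\sigma''$ has positive order. The same argument applies to $\sigma'-\sigma$ and $\sigma''-\sigma$.

Applying $\nabla'$ to $\tilde gb=b\tilde g$ gives $\sigma'_{12}\sigma'_{23}(\tilde g\otimes\omega)=\omega\otimes\tilde g$ for all $\omega\in\Omega^1$. The same holds for $\sigma''$. If $\sigma'\neq\sigma''$, put $\Phi=\sigma'-\sigma''$, so that
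\[
\bigl(\Phi_{12}\sigma'_{23}+\sigma''_{12}\Phi_{23}\bigr)(\tilde g\otimes\omega)=0 .
\]
If $\sigma'=\sigma''$, then $\Phi=A$ is a bimodule map, and $(\Phi\otimes\id)\tilde g+\sigma'_{12}(\id\otimes\Phi)\tilde g=0$.

In both cases the section $Z$ of $\Phi$ is central and non-zero. It is not constant: in the first case it has positive order, and in the second there are no invariants. By Corollary \ref{cor:generic}, $q$ is a root of unity.

Replacing $\tilde g,\sigma',\sigma''$ by $g,\sigma,\sigma$ changes our equations only by terms of higher order. Hence
\[
\ord\cL(\Phi)(\omega)>\ord Z+\ord\omega .
\]
Since $g$ and $\sigma$ are covariant, this inequality persists for weight vectors $\omega$ when $Z$ is replaced by a weight component of the same order. That component is again central, so we may assume that $Z$ is a weight vector.

Choose $i$ giving equality in Lemma \ref{lem:coeff}, and let $\mu$ and $\chi$ be the corresponding weight and character. Pair \eqref{eq:LPhi} with $\Theta(v^*)$, where $v^*$ is a dual vector of weight $-\mu-\wt w$. By Proposition \ref{prop:frames}, the element
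\[
\sum_{\wt T_j=\mu}\ev\bigl(\cL_\chi(T_j)(w)\otimes v^*\bigr)\,b_j
\]
has order greater than $\ord b_i$. Choose $u\in U_{\leq\ord b_i}$ with $b_i(u)\neq0$. Then $T=\sum_{\wt T_j=\mu}b_j(u)T_j$ is non-zero, and $\cL_\chi(T)=0$.

If $T\in\Hom(V,\sS)$, put $\gamma=0$ and $\beta=(\id\otimes T)g$. Otherwise, choose $w_*\in\{e_\gamma,\bar e_\gamma\}$ with $T(\,\cdot\otimes w_*)\neq0$ and $\gamma$ maximal, and put $\beta=T_{23}(g\otimes w_*)$. Only the leading term of \eqref{eq:tri} then contributes to $\cL_\chi(T)(w_*)$. In both cases \eqref{eq:g} turns the equation into \eqref{eq:beta}. It follows from \eqref{eq:beta} that $\beta\in\sS\otimes V$. Finally, $\wt\beta=\mu\pm\gamma$, so \eqref{eq:parity} comes from Lemma \ref{lem:coeff}.
\end{proof}

\subsection{Resonant roots}
For the rest of this section we fix $\gamma$, $\chi$ and $\beta$ as in Proposition \ref{prop:reduce}.

\begin{defn}
A root $x\in\Sigma$ is \emph{resonant with exponent $j$} if $n_x=-q^j$, where $j$ is an integer with $j\equiv(x,\wt\beta)\bmod2$. We then put $r(x)=(2\rho+\gamma,x)-j$.
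\end{defn}

For a resonant root, the definition of $n_x$ and \eqref{eq:parity} give
\begin{equation}\label{eq:res}
-\lambda=\chi(x)q^{-r(x)}\in\qq,\qquad r(x)\equiv(\wt\beta+\gamma,x)\bmod2 .
\end{equation}

We will show that a resonant root always exists. The formulas for $\sigma$ and $C$, and Lemma \ref{lem:sym}, keep their form under the exchange $e\leftrightarrow\bar e$, $q\leftrightarrow q^{-1}$, $n_x\leftrightarrow n_x^{-1}$. So we may assume that $\wt\beta$ has degree $1$ or $3$.

Fix a real linear functional $|\cdot|$ which is positive on positive roots and injective on $\Sigma$. Write $x<y$ if $|x|<|y|$. The \emph{spread} of a multiset of roots is the sum of the numbers $|x|^2$. For $x<y$, put
\[
[x,y]=(x,y),\qquad[y,x]=-(x,y),\qquad[x,x]=0 .
\]
We write $Y_{xy}$ and $\beta_{xyz}$ for the coefficients of $e_x\otimes e_y$ and $e_x\otimes e_y\otimes e_z$. We write $\beta_{z\cdot\cdot}$ and $\beta_{\cdot\cdot z}$ for the corresponding slices. The words \emph{comparable}, \emph{chain} and \emph{antichain} refer to the root order, and equal roots count as comparable.

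\begin{lem}\label{lem:deg1}
Suppose that $\wt\beta$ has degree $1$. Then there are $z\in\Sigma$ and a weight vector $0\neq Y\in\sS^+$ with $\sigma Y=q^kY$, where $k\in\{(\alpha_s,\alpha_s),-a\}$, such that the following holds. If $x\leq y$ is the pair of least spread occurring in $Y$, then $\wt\beta=x+y-z$, and $x,y,z$ are resonant with exponents
\[
j_x=(x,z)+[x,y],\qquad j_y=(y,z)-[x,y],\qquad j_z=(x+y,z)-k .
\]
\end{lem}
\begin{proof}
The description of the mixed part of $\sS$ gives $\beta=(\id+\sigma_{23}+\sigma_{12}\sigma_{23})\sum_zY^z\otimes\bar e_z$, with $Y^z\in\sS^+$. Take the least $z$ with $Y=Y^z\neq0$. By \eqref{eq:tri}, the coefficients in $\beta$ of $e_x\otimes\bar e_z\otimes e_y$ and $\bar e_z\otimes e_x\otimes e_y$ are $q^{(y,z)}Y_{xy}$ and $q^{(x+y,z)}Y_{xy}$, for all $x,y$. Since $\sigma$ is the identity on the mixed part of $\sS$, equation \eqref{eq:beta} gives
\[
\sigma Y=-n_z^{-1}q^{(\wt Y,z)}Y,\qquad q^{(x,z)}Y_{yx}=-n_xY_{xy}.
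\]
The eigenvalue is $q_s^2$ or $\kappa$ by \eqref{eq:quad}. For the pair of least spread, $Y_{yx}=q^{[x,y]}Y_{xy}\ne0$ by Lemma \ref{lem:sym}(1).
\end{proof}

\begin{lem}\label{lem:deg3}
Suppose that $\mathfrak g$ is simply laced and that $\wt\beta$ has degree $3$. Then $\wt\beta$ is the sum of three roots in $\Sigma$ for which one of the following holds.
\begin{enumerate}
\item They do not form an antichain. Whenever they are labelled $x,y,z$ with $x$ and $y$ comparable, the root $z$ is resonant with exponent $2+[z,x]+[z,y]$.
\item They form an antichain, and each is resonant with exponent $-a$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\mathcal K$ be the space of those $\beta'\in(V\otimes\sS)\cap(\sS\otimes V)$ of weight $\wt\beta$ with $q^2\beta'+C\beta'\in\sD\otimes V$. It contains $\beta$, by \eqref{eq:beta} and \eqref{eq:quad}.

Let $0\neq\beta'\in\mathcal K$, and let $\{x,y,z\}$ be a multiset of least spread among those occurring in $\beta'$. By Lemma \ref{lem:sym}(1), all its orderings occur, and
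\[
\beta'_{zxy}=q^{[x,z]+[y,z]}\beta'_{xyz}\neq0 .
\]
Suppose that $x$ and $y$ are comparable. The vector $q^2\beta'_{\cdot\cdot z}+n_z\beta'_{z\cdot\cdot}$ lies in $\sD$, and it vanishes at every pair of smaller spread than $\{x,y\}$. By Lemma \ref{lem:sym}(2) it is zero. Its coefficient at $xy$ shows that $n_z=-q^{2+[z,x]+[z,y]}$. So (1) holds, unless the multiset of least spread is an antichain for every $\beta'$.

In that case, the antichain is unique by Lemma \ref{lem:sym}(3). Its coefficient is then an injective functional on $\mathcal K$, so $\mathcal K=\C\beta$. The vector given by Lemma \ref{lem:sym}(3) lies in $\mathcal K$, hence $\sigma_{12}\beta=\kappa\beta$. Incomparable roots are orthogonal, so all orderings of the antichain have the same coefficient. Now \eqref{eq:beta} gives (2).
\end{proof}

\begin{prop}\label{prop:resonant}
In every type there is a resonant root. In particular $-\lambda\in\qq$.
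\end{prop}
\begin{proof}
It remains to treat degree $3$ in types $B$ and $C$. We attach a \emph{width} to each root in $\Sigma$ so that the following holds.
\begin{itemize}
\item[$(*)$] If a pair containing $z$ is replaced by a pair with the same sum and smaller spread, then the new pair contains a root wider than $z$.
\end{itemize}

In type $B_n$, give $\varepsilon_1\pm\varepsilon_j$ the width $j$, and $\varepsilon_1$ the width $n+1$. Only pairs with sum $2\varepsilon_1$ can be replaced, and $(*)$ is clear.

In type $C_n$, give $x_{ij}=\varepsilon_i+\varepsilon_j$, for $i\leq j$, the width $j-i$. For $i\leq j\leq k\leq l$, the pairs with these indices are
\[
\{x_{ij},x_{kl}\},\qquad\{x_{ik},x_{jl}\},\qquad\{x_{il},x_{jk}\},
\]
in order of decreasing spread. This gives $(*)$.

Let $z$ have the greatest width among the roots occurring in $\beta$. By $(*)$ and Lemma \ref{lem:sym}(1), we have $\beta_{zxy}=q^{[x,z]+[y,z]}\beta_{xyz}$ for all $x,y$, and $\beta_{\cdot\cdot z}\neq0$.

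For $x,y$ no wider than $z$, the exponent depends only on $x+y$. In type $B$, it vanishes for all such pairs with sum $2\varepsilon_1$. In type $C$, with $z=x_{ij}$, we have $[x,z]=(x,\varepsilon_j-\varepsilon_i)$. Hence $\beta_{z\cdot\cdot}=q^m\beta_{\cdot\cdot z}$ for an integer $m\equiv(z,\wt\beta)\bmod2$. By \eqref{eq:beta}, $-n_zq^m$ is an eigenvalue of $\sigma$ on $\sS^+$. By \eqref{eq:quad}, it is an even power of $q$. So $z$ is resonant.
\end{proof}

\subsection{The simply laced case}

\begin{prop}\label{prop:range}
If $\mathfrak g$ is simply laced, then one of the following holds.
\begin{enumerate}
\item[(i)] Some resonant root has $1\leq r\leq2h-2$.
\item[(ii)] $\wt\beta\in\{\pm\alpha_s,\pm3\alpha_s\}$, $(\gamma,\alpha_s)=0$, and $\alpha_s$ is resonant with $r=0$.
\item[(iii)] The flag manifold is $\CP^n$ with $n\geq2$, both $\alpha_s$ and $\theta$ are resonant, and $(r(\alpha_s),r(\theta))$ is $(0,2h-1)$, $(0,2h)$ or $(-1,2h-1)$.
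\end{enumerate}
\end{prop}
\begin{proof}
For $\CP^1$, Lemmas \ref{lem:deg1} and \ref{lem:deg3} give the exponent $2$, so $r=(\gamma,\alpha_s)\in\{0,2\}$ and the claim holds. Assume from now on that $h\geq3$. We have $r(x)=2\hgt x+(\gamma,x)-j$, with $0\leq(\gamma,x)\leq2$. Therefore:
\begin{itemize}
\item[$(\dagger)$] if a root other than $\alpha_s$ and $\theta$ is resonant with $0\leq j\leq3$, then (i) holds.
\end{itemize}

\emph{Degree three.} Take the three roots of Lemma \ref{lem:deg3}. Suppose first that they form an antichain $\{x,y,z\}$. One of them, say $x$, is orthogonal to $\gamma$, since otherwise $\gamma-x-y-z$ would be a root of degree $-2$. Then $r(x)=2\hgt x+a\leq2h-2$ by Lemma \ref{lem:sym}(2), and (i) holds.

If they form neither a chain nor an antichain, label them so that $x,y$ are comparable and $y,z$ are not. Then $z\notin\{\alpha_s,\theta\}$ has exponent $2+[z,x]\in\{1,2,3\}$, and $(\dagger)$ applies.

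If they form a chain $x\leq y\leq z$, then all three are resonant, with
\[
j_x=2+[x,y]+[x,z],\qquad j_y=2-[x,y]+[y,z],\qquad j_z=2-[x,z]-[y,z].
\]
By $(\dagger)$ we may assume that $y,z\in\{\alpha_s,\theta\}$. If $z=\alpha_s$, then $r(\alpha_s)=(\gamma,\alpha_s)$, which gives (i) or (ii). If $z=\theta$, then (i) holds for $\theta$ unless $(\gamma,\theta)>j_z$. This inequality forces $j_z\leq1$ and $\gamma\neq0$, and two cases remain.
\begin{itemize}
\item If $y=\alpha_s$, then $(\alpha_s,\theta)=1$ and the exponents are $(3,3,0)$. So $r(\alpha_s)=(\gamma,\alpha_s)-1$ and $r(\theta)=2h-2+(\gamma,\theta)$. This gives (i) or (iii).
\item If $y=\theta$, then $(x,\theta)=1$, the exponents are $(4,1,1)$, and $\gamma=\theta$. So $r(\theta)=2h-1$ and $r(x)=2\hgt x-3$. This gives (i) if $x\neq\alpha_s$, and (iii) if $x=\alpha_s$.
\end{itemize}

\emph{Degree one.} Take $x,y,z$ and $Y$ from Lemma \ref{lem:deg1}. If $(x,y)\neq0$ we may take $k=2$, by \eqref{eq:quad} and Lemma \ref{lem:sym}(2). Since $0\leq j_x\leq3$, we may assume by $(\dagger)$ that $x\in\{\alpha_s,\theta\}$.

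Suppose that $x=\theta$. Then $y=\theta$ and $r(z)=2\hgt z+(\gamma,z)+2-2(\theta,z)$. As $\hgt z\leq h-3+(\theta,z)$, we get $2\leq r(z)\leq2h-2$.

Suppose that $x=\alpha_s$. We first claim that $(x,y)\neq0$. Otherwise $\{x,y\}$ is the pair of greatest spread with its sum, so $Y$ is a multiple of $e_x\otimes e_y+e_y\otimes e_x$. The vector $(\sigma-q^2)Y$ is a multiple of $Y$ lying in $\sD$, so it vanishes by Lemma \ref{lem:sym}(2). But $(\sigma Y)_{xy}=Y_{xy}$ by \eqref{eq:tri}. This gives $q^2=1$, a contradiction.

Now $r(\alpha_s)=2+(\gamma,\alpha_s)-j_x$, so (i) holds unless $j_x\geq2+(\gamma,\alpha_s)$. Three cases remain.
\begin{itemize}
\item If $j_x=3$, then $z=\alpha_s$ and $j_z=1$. So $r(z)=1+(\gamma,\alpha_s)$, and (i) holds.
\item If $j_x=2$, $(\gamma,\alpha_s)=0$ and $y=z=\alpha_s$, then (ii) holds.
\item Otherwise $(\gamma,\alpha_s)=0$ and $(\alpha_s,y)=(\alpha_s,z)=1$. Then $\gamma\neq y$ and
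\[
r(y)=2\hgt y+(\gamma,y)-(y,z)+1\geq3 .
\]
If $y\neq\theta$, this is at most $2h-2$. If $y=\theta$, we are on a projective space, so $\gamma=0$ and $(y,z)\geq1$. Again $r(y)\leq2h-2$.\qedhere
\end{itemize}
\end{proof}

\section{Levi-Civita connections for the Heckenberger--Kolb calculi}\label{sec:LC}

\subsection{Non-covariant Levi-Civita connections}
In this subsection $q$ is a root of unity, $N$ is the order of $q_s^2$, and $g$ is a covariant metric of asymmetry $\lambda$.

\begin{prop}\label{prop:build}
Let $\eta\in Q_l$ and $\chi(\nu)=q^{N(\eta,\nu)}$. Let $T$ be a non-zero vector of weight in $N\eta+2P$, lying in $\Hom(V,\sS)$ or in $\Hom(V\otimes V,\sS)$, with $\cL_\chi(T)=0$. In the second case, assume also that $T_{12}T_{23}(g\otimes w)=0$ for all $w\in V$. Then $g$ has an infinite-dimensional family of Levi-Civita connections.
\end{prop}
\begin{proof}
Lemma \ref{lem:central} gives a non-zero central section $Z=b\,\Theta(T)$. Let $\Phi$ be the corresponding bimodule map to $\Gamma(\sS)$. The computation proving \eqref{eq:LPhi} shows that $\cL(\Phi)=0$. In the first case, $\nabla+\Phi$ is therefore a Levi-Civita connection, with the same map $\sigma$.

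In the second case, the same computation gives $\Phi_{12}\Phi_{23}(g\otimes\omega)=0$. Hence $\sigma'=\sigma+t^\ell\Phi$ satisfies $\sigma'_{12}\sigma'_{23}(g\otimes\omega)=\omega\otimes g$ for all $\omega$. Define
\[
\nabla'\omega=\nabla\omega-\Phi(\omega\otimes t^\ell\vartheta).
\]
Since $t^\ell\vartheta\in\Omega^1$, this is a connection on $\Omega^1$, with no localisation involved. It is torsionless because $\Phi$ takes values in $\Gamma(\sS)$. By Lemma \ref{lem:inner}, $\nabla'\omega=\vartheta\otimes\omega-\sigma'(\omega\otimes\vartheta)$. So $(\nabla',\sigma')$ is a bimodule connection, and
\[
\nabla'g=\vartheta\otimes g-\sigma'_{12}\sigma'_{23}(g\otimes\vartheta)=0 .
\]
In both cases $Z$ may be multiplied by any polynomial in $t^\ell$, and different polynomials give different connections.
\end{proof}

We now exhibit solutions. Let $x\in\Sigma$ be long, so that $e_x\otimes e_x\in\sS$. For $w_*\in\{e_\gamma,\bar e_\gamma\}$, let $T$ send $\bar e_x\otimes w_*$ to $e_x\otimes e_x$ and the other basis vectors to zero. We also allow $\gamma=0$, in which case $w_*$ is omitted and $T\in\Hom(V,\sS)$. Then $T$ has weight $3x-\wt w_*$.

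\begin{lem}\label{lem:monomial}
Consider the following cases:
\begin{enumerate}
\item[(a)] $w_*=\bar e_x$;
\item[(b)] $\mathfrak g$ is simply laced, and $w_*=\bar e_\gamma$ with $\gamma\prec x$ and $(\gamma,x)=1$;
\item[(c)] $x=\alpha_s$, and either $w_*=e_\gamma$ or $\gamma=0$.
\end{enumerate}
In each of them, $T$ satisfies the equations of Proposition \ref{prop:build} provided that
\[
-\lambda=\chi(x)q^{-r},\qquad r=(2\rho+\gamma,x)-(x,x).
\]
\end{lem}
\begin{proof}
The quadratic equation holds because $T_{23}(g\otimes w)$ is a multiple of $e_x^{\otimes3}$. Next, $\cL_\chi(T)(w_*)=c_x(q_s^2+n_x)e_x^{\otimes3}$, which vanishes by the condition on $\lambda$.

For a basis vector $w\neq w_*$, we have $\cL_\chi(T)(w)=0$ unless $\sigma(e_x\otimes w)$ has a component in $w_*\otimes V$. By \eqref{eq:tri}, this needs a root $y\prec\gamma$ with $x+\gamma-y\in\Sigma$ if $w_*=\bar e_\gamma$, or with $x-\gamma+y\in\Sigma$ if $w_*=e_\gamma$. In cases (a) and (b), the only pair with sum $x+\gamma$ is $\{x,\gamma\}$, so there is no such $y$. In case (c) there is none because $\alpha_s$ is least.
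\end{proof}

\begin{lem}\label{lem:CP}
On $\CP^n$ with $n\geq2$, suppose that $\ell=4h$ and $\lambda=\pm1$. Then the hypotheses of Proposition \ref{prop:build} can be met.
\end{lem}
\begin{proof}
Here $N=2h$ and $q^N=-1$. Take $\eta=\theta$ if $\lambda=1$, and $\eta=\alpha_s$ if $\lambda=-1$. Then $\chi(\alpha_s)=-\lambda$ and $\chi(\theta)=\lambda$. Write $u=e_{\alpha_s}$ and $v=e_\theta$, and omit tensor signs. By Lemma \ref{lem:sym}, the vectors
\[
\beta_1=uuv+q\,uvu+q^2\,vuu,\qquad\beta_2=uvv+q\,vuv+q^2\,vvu
\]
lie in $V\otimes\sS$, and $\sigma_{12}$ acts on them by $q^2$. For a scalar $c$, define $T$ by
\[
T_{23}(g\otimes\bar e_\theta)=\beta_1,\qquad T_{23}(g\otimes\bar e_{\alpha_s})=c\beta_2,
\]
and $T(\,\cdot\otimes w)=0$ for the other basis vectors $w$. Then $T$ has weight $2\alpha_s+2\theta\in2P$. It is supported on $V^-\otimes V^-$ and takes values in $V^+\otimes V^+$, so the quadratic equation holds.

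For $\gamma=\theta$ we have $n_{\alpha_s}=-q^3$ and $n_\theta=-1$. Hence $\cL_\chi(T)(\bar e_\theta)=q^2\beta_1+C\beta_1=0$. For $\gamma=\alpha_s$ we have $n_{\alpha_s}=-q^4$ and $n_\theta=-q^{-1}$. Hence
\[
q^2\beta_2+C\beta_2=(q^2-1)(uv+q\,vu)v .
\]
By weights, the only non-leading term of \eqref{eq:tri} which contributes to $\cL_\chi(T)$ is the component of $\sigma(u\otimes\bar e_{\alpha_s})$ along $\bar e_\theta\otimes v$. It adds to $\cL_\chi(T)(\bar e_{\alpha_s})$ a multiple of $T(\bar e_{\alpha_s}\otimes\bar e_\theta)\otimes v$, which is a multiple of $(uv+q\,vu)v$. A suitable choice of $c$ therefore gives $\cL_\chi(T)=0$.
\end{proof}

\subsection{The Levi-Civita theorem}

\begin{thm}\label{thm:all}
Let $\cO_q(G/L)$ be any irreducible quantum flag manifold, with $q\in\C^\times$ and $q_i^2\neq1$ for all $i$. Let $g$ be a covariant metric of asymmetry $\lambda$ on its Heckenberger--Kolb calculus.
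\begin{enumerate}
\item The metric $g$ has exactly one covariant Levi-Civita connection.
\item If $q$ is not a root of unity, or if $-\lambda\notin\qq$, then $g$ has no other Levi-Civita connection.
\item If $q$ is a root of unity and $\lambda=-q^{-(2\rho,x)}$ for a long root $x\in\Sigma$, then $g$ has an infinite-dimensional family of Levi-Civita connections.
\item If $q$ is a root of unity of order not divisible by four, then every quantum symmetric metric, covariant or not, has at most one Levi-Civita connection.
\end{enumerate}
\end{thm}
\begin{proof}
Part (1) is Proposition \ref{prop:cov}. Part (2) follows from Propositions \ref{prop:reduce} and \ref{prop:resonant}. Part (3) follows from Proposition \ref{prop:build} with $\eta=0$ and Lemma \ref{lem:monomial}(a).

For (4), let $\tilde g$ be a quantum symmetric metric. We claim that $\tilde g(1)\in\sS$ is $U_L$-invariant. Consider a non-zero component of $\tilde g(1)$, of weight $\nu$, in one of the four summands of $V\otimes V$. By Lemma \ref{lem:value}, it is an intertwiner between two simple modules over the algebra generated by the $E_i,F_i$ with $i\neq s$. It is therefore bijective, and it shifts weights by $\nu$. In a mixed summand this forces $\nu=0$, and by Schur's lemma the component is invariant.

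In $V^+\otimes V^+$ it forces $\nu-\Sigma=\Sigma$, so $\nu=\theta+\alpha_s$. Lemma \ref{lem:value} also gives $q^{(\nu,\alpha_s)}=1$. Since $q_s^2\neq1$, we must be on $\CP^n$, and then $\nu-\Sigma=\Sigma$ gives $n\leq2$. For $n=1$ we get $q^4=1$, which is excluded. For $n=2$, the weight space of $\sS$ in question is spanned by $F_i(e_\theta\otimes e_\theta)$, where $i\neq s$. This vector is not killed by $E_i$, as $q+q^{-1}\neq0$. The summand $V^-\otimes V^-$ is treated in the same way, and the claim follows.

Evaluating the inverse metric at $1$ shows that $\tilde g(1)$ is non-degenerate. So it is a covariant metric with $\lambda=1$. Since $-1\notin\qq$, Propositions \ref{prop:reduce} and \ref{prop:resonant} give (4).
\end{proof}

\begin{thm}\label{thm:ADE}
Let $\mathfrak g$ be of type $A$, $D$ or $E$, with Coxeter number $h$, and let $q$ be a root of unity of order $\ell\geq3$. A covariant metric of asymmetry $\lambda$ has more than one Levi-Civita connection exactly in the following cases.
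\begin{enumerate}
\item The flag manifold is $\CP^1$, and $\lambda\in\{-1,-q^{-2}\}$.
\item It is not $\CP^1$, $4\nmid\ell$, and $\lambda=-\tilde q^{\,-j}$ for some $0\leq j\leq2h-2$. Here $\tilde q$ is whichever of $\pm q$ has odd order.
\item It is not $\CP^1$, $4\mid\ell$, and $\lambda=\pm q^{-2j}$ for some $1\leq j\leq h-1$.
\item It is a quadric of even dimension at least four, $4\mid\ell$, and $\lambda=\pm1$.
\item It is $\CP^n$ with $n\geq2$, $\ell=4h$, and $\lambda=\pm1$.
\end{enumerate}
In each of these cases there is an infinite-dimensional family of Levi-Civita connections.
\end{thm}
\begin{proof}
\emph{Necessity.} Take $\gamma$, $\chi$ and $\beta$ from Proposition \ref{prop:reduce}. On $\CP^1$ we have $r\in\{0,2\}$ and $\chi(\alpha_s)=\chi(\varpi_s)^2=1$, so \eqref{eq:res} gives (1). Now assume that we are not on $\CP^1$, and apply Proposition \ref{prop:range}.

Let $4\nmid\ell$, so that $\qq$ has odd order and is generated by $\tilde q$. For a resonant root, the numbers $-\lambda$ and $\tilde q^{\,-r}$ lie in $\qq$ and agree up to sign, by \eqref{eq:res}. Hence they are equal. This gives (2), except in case (iii) with the values $(-1,2h-1)$. There $\tilde q^{\,2h}=1$, so $\tilde q$ has order at most $h$. Every power of $\tilde q$ then appears in (2).

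Let $\ell=4k$, so that $-1\in\qq$ and $q\notin\qq$. By \eqref{eq:parity}, $\wt\beta+\gamma\in2P$. So $r$ is even for each resonant root, and $\lambda=\pm q^{-r}$. Case (i) gives (3).

In case (ii), $\lambda=\pm1$ and $\alpha_s+\gamma\in2P$. Since $\alpha_s\notin2P$, the element $\gamma$ is a root orthogonal to $\alpha_s$. Then $\varpi=(\alpha_s+\gamma)/2$ is a weight with $(\varpi,\varpi)=(\varpi,\varpi_s)=1$. Weights of squared length one exist only in types $D_n$ and $A_3=D_3$, and the second equation singles out the quadrics. This gives (4).

In case (iii) the values must be $(0,2h)$. So $\lambda=\pm1$ and $q^{2h}=\pm1$, which means that $k\mid h$. If $k=h$ we obtain (5). If $k<h$ we obtain (3) with $j=k$.

\emph{Sufficiency.} We use Proposition \ref{prop:build} together with Lemma \ref{lem:monomial}. For (1), take $\eta=0$, and use case (a) or case (c) with $\gamma=0$.

For (2), the number $N$ is odd, and we take $\eta=\wt T$. Then $\chi(x)=(\tilde q/q)^{(\gamma,x)}$, and the condition of Lemma \ref{lem:monomial} becomes $-\lambda=\tilde q^{\,-r}$. Case (a) gives $r=2\hgt x$, that is, the values $2,4,\dots,2h-2$. Case (b) gives $r=2\hgt x-1$ for each $x\neq\alpha_s$. Case (c) gives $r=1$ when $(\gamma,\alpha_s)=1$, and $r=0$ when $\gamma=0$.

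If $4\mid\ell$, then $N$ is even and $q^N=-1$. For $T$ of weight in $2P$, every $\eta\in Q$ is allowed, so $\chi(x)$ can be given either sign. Now (3) follows from case (a). For (4), use case (c) with $\gamma=\theta$; here $r=0$, and $3\alpha_s-\theta\in2P$ because $\alpha_s+\theta=2\varepsilon_1$. Finally, (5) is Lemma \ref{lem:CP}.
\end{proof}

Taking $\lambda=1$ in Theorem \ref{thm:ADE} gives the table in the introduction. Together with Theorem \ref{thm:all}, it also gives the following criterion.

\begin{cor}
Let $q\in\C^\times$ with $q^2\neq1$. The covariant quantum symmetric metric has exactly one Levi-Civita connection on every irreducible quantum flag manifold if and only if $q$ is not a root of unity of order divisible by four.
\end{cor}

\begin{rem}
Two questions are not settled here. The first is the exact list in types $B$ and $C$. For $\lambda=1$, only orders divisible by four are in doubt, and uniqueness does fail for some of them. For the Lagrangian Grassmannian of $C_n$, it fails when $\ell=8,16,\dots,8n$, by Theorem \ref{thm:all}(3). For the quadric of $B_n$ with $n\geq3$, it fails whenever $8\mid\ell$. To see this, use Lemma \ref{lem:monomial}(c) with $\gamma=\theta$, and a long root $\eta$ with $(\alpha_s,\eta^\vee)=1$.

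The second question is which non-covariant metrics have a Levi-Civita connection. Such metrics exist at every root of unity. An example is $g+\Theta_\xi(e_\theta\otimes e_\theta)$ with $\xi\in2\ell P$, and it is quantum symmetric if $g$ is. For these metrics Theorem \ref{thm:all}(4) asserts only uniqueness.
\end{rem}

\section{Appendix}

\subsection{Leading terms in the quantum coordinate algebra}

\begin{lem}\label{lem:lead}
\begin{enumerate}
\item For all sections, $\ord(ff')=\ord f+\ord f'$.
\item If $b,b'\in B$ are non-zero weight vectors with $bb'=c\,b'b$, then $c\in q^{(\wt b,\wt b')}\qq$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $U=U^{\leq0}U^{\geq0}$, the coproduct embeds $\cO_q(G)$ in $\cO_q(B^-)\otimes\cO_q(B^+)$. We use the following description of the two factors, which holds over the Laurent polynomials and hence for every $q$ (\cite[Theorem 4.27]{Kim}, \cite[Section 2]{OQY}). Each has a basis of monomials in the characters $e^\zeta$ and the dual PBW root vectors $x_\alpha$. The characters commute with each other, and $e^\zeta$ commutes with $x_\alpha$ up to $q^{\pm(\zeta,\alpha)}$. The root vectors $x_\alpha$ and $x_{\alpha'}$ commute up to $q^{\pm(\alpha,\alpha')}$, modulo lexicographically lower monomials.

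So leading monomials multiply, and the tensor product is a domain. It is graded by the number of occurrences of $E_s$ and $F_s$, and $\ord$ is the lowest degree that occurs. This proves (1).

For (2), consider two monomials in one factor, with pairs of left and right weights $(\zeta,\eta)$ and $(\zeta',\eta')$ in $Q\times Q$. The relations above show that, to leading order, they commute up to $q^m$ with $m\equiv(\zeta,\zeta')+(\eta,\eta')\bmod2$. A monomial occurring in $b$ has the weights $(0,\zeta)$ in the first factor and $(\zeta,\wt b)$ in the second. Adding the two exponents for the leading monomials of $b$ and $b'$, we get $(\wt b,\wt b')$ modulo $2$.
\end{proof}

\subsection{The quantum symmetric tensors}
We keep the notation of Section \ref{sec:lin}. The first part of the next lemma is a dual form of the Levendorskii--Soibelman relations \cite{LS}.

\begin{lem}\label{lem:sym}
\begin{enumerate}
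\item For $Y\in\sS^+$, the number $Y_{yx}-q^{[x,y]}Y_{xy}$ is a fixed linear combination of the coefficients of $Y$ at pairs with sum $x+y$ and smaller spread.
\end{enumerate}
Suppose further that $\mathfrak g$ is simply laced.
\begin{enumerate}
\item[(2)] If $(x,y)\neq0$, then $\{x,y\}$ is the only pair with its sum, and $\sD$ has no vector of weight $x+y$. If $(x,y)=0$, this weight space of $\sD$ is spanned by a vector which is non-zero at each of the $a/2+1$ pairs with sum $x+y$. The pair of least spread is incomparable, and all the others are comparable. A root belonging to an incomparable pair has height at most $h-1-a/2$.
\item[(3)] A weight $\mu$ is the sum of at most one three-element antichain in $\Sigma$. If it is such a sum, then $(\sD\otimes V^+)\cap(V^+\otimes\sD)$ contains a non-zero vector of weight $\mu$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The annihilator of $\sS^+$ has dimension $\binom{|\Sigma|}{2}$, and its elements $r$ satisfy $r\circ(\id+\sigma)=0$. Take such an $r\neq0$ of a single weight, and let $x\leq y$ be the pair of greatest spread in its support. By \eqref{eq:tri}, the non-leading terms of $\sigma(e_x\otimes e_y)$ have greater spread. Hence $r_{xy}=-q^{(x,y)}r_{yx}$.

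We cannot have $x=y$. For a long root this is because $e_x\otimes e_x\in\sS$. For a short root, in types $B$ and $C$, it is because $q^2\neq-1$. So each pair $x<y$ accounts for at most one dimension of the annihilator. By counting, each accounts for exactly one, and this is the required relation.

(2) The first sentence follows by computing lengths. The Weyl group of $L$ is transitive on the orthogonal subsets of $\Sigma$ of a given size \cite{RRS}. So the sums of orthogonal pairs form the orbit of $\theta+\theta'$, and they are the extremal weights of $\sD$.

The roots occurring in pairs with sum $\theta+\theta'$ are the weights of the vector representation of a subdiagram $D_m$, where $m=a/2+1$. Here $D_2=A_1\times A_1$ and $D_3=A_3$. The highest weight vector of $\sD$ is the invariant tensor of this representation, so all its $2m$ coefficients are non-zero.

The other extremal vectors are obtained by applying successive $F_i$, each time to a vector whose weight $\nu$ has $(\nu,\alpha_i)=1$. Indeed, the value $2$ would give $(x,\alpha_i)=(y,\alpha_i)=1$, and then $\alpha_i-x-y$ would be a root of degree $-2$. In each pair, exactly one root is then moved by $F_i$. So all coefficients stay non-zero, and the positive roots of $D_m$ stay positive.

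Thus the $m-1$ outer pairs are comparable. Each root of the innermost pair lies below a chain of $m-1$ further roots, which gives the bound on heights. By standard monomial theory \cite{Ses}, the number of comparable pairs with a given sum is the multiplicity of that weight in the component of highest weight $2\theta$. This multiplicity is $m-1$, so the innermost pair is incomparable.

(3) For a Grassmannian, a three-element antichain is the antidiagonal of a $3\times3$ submatrix. For a spinor variety, it is the nested matching of six indices. In both cases it is determined by its sum. The poset for $E_7$ has exactly one such antichain, and the quadrics and $E_6$ have none.

For indeterminate $q$, the space $(\sS^+\otimes V^+)\cap(V^+\otimes\sS^+)$ has the character of the classical symmetric cube, by the PBW basis of the quantised nilradical (see \cite[Section 3]{Tan}). By \cite{Sch}, it contains the simple module of highest weight $\theta+\theta'+\theta''$, where $\theta''$ is the highest root in $\Sigma$ orthogonal to $\theta$ and $\theta'$. This weight is not of the form $2\theta+x$ with $x\in\Sigma$. So the module does not occur in the product of $V^+$ with the component of highest weight $2\theta$, and it must lie in $(\sD\otimes V^+)\cap(V^+\otimes\sD)$. By \cite{RRS}, $\mu$ is one of its extremal weights. Rescale a vector of weight $\mu$ so that its specialisation is defined and non-zero.
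\end{proof}

\begin{thebibliography}{99}
\bibitem{BM} E.~J. Beggs and S. Majid, \emph{Quantum Riemannian Geometry}, Springer, 2020.
\bibitem{BGG} J. Bhowmick, B. Ghosh and S. Guin, \emph{On two notions of torsion and metric compatibility of connections in noncommutative geometry}, arXiv:2509.11888.
\bibitem{BGKO} J. Bhowmick, B. Ghosh, A.~O. Krutov and R. \'O Buachalla, \emph{Levi-Civita connection on the irreducible quantum flag manifolds}, arXiv:2411.03102.
\bibitem{CDOR} A. Carotenuto, A. Del Donno, R. \'O Buachalla and J. Razzaq, \emph{Covariant bimodule connections and noncommutative geometric Yang--Baxter solutions}, arXiv:2512.23579.
\bibitem{DHLS} L. D\c{a}browski, P.~M. Hajac, G. Landi and P. Siniscalco, \emph{Metrics and pairs of left and right connections on bimodules}, J. Math. Phys. 37 (1996).
\bibitem{DKOS} F. D\'iaz Garc\'ia, A. Krutov, R. \'O Buachalla, P. Somberg and K.~R. Strung, \emph{Holomorphic relative Hopf modules over the irreducible quantum flag manifolds}, Lett. Math. Phys. 111 (2021).
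\bibitem{HK} I. Heckenberger and S. Kolb, \emph{The locally finite part of the dual coalgebra of quantized irreducible flag manifolds}, Proc. London Math. Soc. 89 (2004).
\bibitem{HKdR} I. Heckenberger and S. Kolb, \emph{De Rham complex for quantized irreducible flag manifolds}, J. Algebra 305 (2006).
\bibitem{Jan} J.~C. Jantzen, \emph{Lectures on Quantum Groups}, Amer. Math. Soc., 1996.
\bibitem{Jos} A. Joseph, \emph{Quantum Groups and Their Primitive Ideals}, Springer, 1995.
\bibitem{Kim} Y. Kimura, \emph{Quantum unipotent subgroup and dual canonical basis}, Kyoto J. Math. 52 (2012).
\bibitem{Kos} B. Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. 74 (1961).
\bibitem{LS} S. Levendorskii and Y. Soibelman, \emph{Algebras of functions on compact quantum groups, Schubert cells and quantum tori}, Comm. Math. Phys. 139 (1991).
\bibitem{Lus} G. Lusztig, \emph{Introduction to Quantum Groups}, Birkh\"auser, 1993.
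\bibitem{Maj} S. Majid, \emph{Noncommutative Riemannian and spin geometry of the standard $q$-sphere}, Comm. Math. Phys. 256 (2005).
\bibitem{Mat} M. Matassa, \emph{Fubini--Study metrics and Levi-Civita connections on quantum projective spaces}, Adv. Math. 393 (2021).
\bibitem{MatE} M. Matassa, \emph{The Einstein condition for quantum irreducible flag manifolds}, arXiv:2603.11786.
\bibitem{MR} B. Mesland and A. Rennie, \emph{Existence and uniqueness of the Levi-Civita connection on noncommutative differential forms}, arXiv:2403.13735.
\bibitem{OQY} H. Oya, F. Qin and M. Yakimov, \emph{Integral cluster structures on quantized coordinate rings}, arXiv:2512.05228.
\bibitem{RRS} R. Richardson, G. R\"ohrle and R. Steinberg, \emph{Parabolic subgroups with abelian unipotent radical}, Invent. Math. 110 (1992).
\bibitem{Sch} W. Schmid, \emph{Die Randwerte holomorpher Funktionen auf hermitesch symmetrischen R\"aumen}, Invent. Math. 9 (1969).
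\bibitem{Ses} C.~S. Seshadri, \emph{Geometry of $G/P$, I: Theory of standard monomials for minuscule representations}, in: C.~P. Ramanujam, a Tribute, Springer, 1978.
\bibitem{Tan} T. Tanisaki, \emph{Differential calculus on quantized irreducible flag manifolds}, arXiv:2609.13687.
\end{thebibliography}

\end{document}
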